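\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Perm}{Perm}

\title{Lusztig varieties, fixed points, and degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson, Sanchez, and Sherman-Bennett showed that a general Lusztig variety degenerates inside $G/B$ to a reduced union of Richardson varieties, and concluded that the two have the same $K$-class. We give a short proof that runs in the opposite direction. The equivariant $K$-classes agree because, at each torus-fixed point, both restrict like the class of a single translated Schubert variety. A dimension count puts the Richardson varieties into the flat limit, and the Hilbert polynomial leaves room for nothing else. The proof needs no auxiliary degeneration, Cohen--Macaulayness, or generic transversality, and it works for every regular element of the torus, in every characteristic. Their subdivisions of the permutahedron also follow from the class formula.
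\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G$ be a connected reductive\footnote{The radical of any connected linear algebraic group lies in $B$ and acts trivially on $G/B$, so nothing is lost by dividing it out.} group over an algebraically closed field, with opposite Borel subgroups $B,B_-$, maximal torus $T=B\cap B_-$, and Weyl group $W$. The \defn{Lusztig variety} of $w\in W$ and $x\in G$ is
\[ \calY_w(x):=\{gB\in G/B : g^{-1}xg\in\overline{BwB}\}. \]
Call $t\in T$ \defn{regular} if $\alpha(t)\neq1$ for all roots $\alpha$. The conjugates of such elements are the \defn{regular semisimple} elements of $G$. Their Lusztig varieties include the permutahedral toric variety and, in type $A$, the regular semisimple Hessenberg varieties.

Anderson--Tymoczko \cite{AT10} wrote the cohomology classes of those Hessenberg varieties as sums of classes of Richardson varieties $X_u^v$, and Kim \cite{Kim20} did the same for Lusztig varieties. For the type $A$ permutahedral variety, Harada--Horiguchi--Masuda--Park \cite{HHMP19} found a matching decomposition of the permutahedron, and Lian \cite{Lia24} a matching degeneration. Knutson--Sanchez--Sherman-Bennett \cite{KSSB26} explained these formulas uniformly, by degenerating a general $\calY_w(t)$ to the reduced union
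\[ \calX_w:=\bigcup\,\{X_u^{uw^{-1}} : u\in W,\ uw^{-1}\text{ length-additive}\}. \]
Here a product $uv$ is \defn{length-additive} when $\ell(uv)=\ell(u)+\ell(v)$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Degenerations from class formulas}

The following is \cite[Theorem 1]{KSSB26}, except that part (1) is stated there only for general $t$. The characteristic is arbitrary. One may read $H^*$ as the Chow ring or, after applying the cycle map, as cohomology.

\begin{mainthm}\label{main}
Let $w\in W$.
\begin{enumerate}
\item For every regular $t\in T$, there is a $T$-invariant embedded degeneration of $\calY_w(t)$ to $\calX_w$ in $G/B$.
\item If $s\in G$ is regular semisimple, then $[\calY_w(s)]=[\calX_w]$ in $K_0(G/B)$, and
\[ [\calY_w(s)]=\sum\,\{[X_u^{uw^{-1}}] : uw^{-1}\text{ length-additive}\} \]
in $H^*(G/B)$. When $s\in T$, both identities hold $T$-equivariantly.
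\end{enumerate}
\end{mainthm}

The proof in \cite{KSSB26} takes place in $G/B\times G/B$. It starts from a theorem of Gandhi--Udell \cite{GU26}, that a diagonal $G$-orbit closure degenerates to a reduced Cohen--Macaulay union of products of Schubert varieties. That family is then intersected with the graph of $t$. Flatness of the intersection is checked using Kleiman transversality at one end (which needs characteristic $0$ and general $t$) and Cohen--Macaulayness at the other. A result of Kim is used to pass from general $t$ to all regular semisimple $s$.

We use none of these steps. Instead we compare the classes first, by showing that at each $T$-fixed point $pB$,
\begin{equation}\label{eq:key}
[\calY_w(t)]\big|_p\;=\;[pX^{w^{-1}}]\big|_p\;=\;[\calX_w]\big|_p
\end{equation}
in equivariant $K$-theory, where $X^{w^{-1}}$ is a Schubert variety. The first equality is a change of coordinates. The second comes from applying Demazure operators to the class of a point. After that it is enough to know that the flat limit contains $\calX_w$ \emph{as a set}, which is a dimension count. Beyond foundational material, we quote only two textbook facts about Schubert varieties (Theorem \ref{thm:classical}).

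The ingredients have precedents. That $\calY_w(t)$ looks locally like a Schubert variety is due to Lusztig \cite[\S1.6]{Lus}, as pointed out in \cite{BHL25}. Our expansion of the class of a point is a form of the duality between Schubert classes and ideal sheaves \cite{KK90,Bri05}, and is equivalent to the formula of Brion--Polo \cite{BP00} for the class of the diagonal. Related class computations, for Lusztig and Deligne--Lusztig varieties, are in \cite{Kim20,HP19}. M\"obius inversion on unions with reduced intersections is from \cite{Knu09}, and is applied to $\calX_w$ in \cite{KSSB26}. Our family is, up to conventions, the one in \cite{KSSB26}, and identifying a limit from one containment and one numerical equality is a familiar device (compare \cite[Lemma 1.7.5]{KM05}). What we add is the direct comparison \eqref{eq:key} and the dimension count.

\subsection{Coxeter permutahedra}

Suppose that $G$ is semisimple and simply connected of rank $r$, and fix a regular dominant weight $\beta$. For $y\le z$, the \defn{Bruhat interval polytope} is $\Pi_y^z:=\conv\{p\beta:y\le p\le z\}$. The \defn{permutahedron} is $\Pi:=\conv(W\beta)$, and $\Perm\subseteq G/B$ denotes a $T$-orbit closure with moment polytope $\Pi$. Theorems 2 and 3 of \cite{KSSB26} are proved there using Duistermaat--Heckman measures and geometric invariant theory. We recover them from Theorem \ref{main}(2) and an argument of Sturmfels \cite[\S4]{Stu94}.

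\begin{mainthm}\label{perm}
Let $c$ be a Coxeter element, that is, a product of all the simple reflections in some order.
\begin{enumerate}
\item The $\Pi_u^{uc}$ with $uc$ length-additive are the maximal cells of a subdivision of $\Pi$. Its faces are the $\Pi_y^z$ with $y\le z\le y*c$, where $*$ is the Demazure product.
\item In $H^*(G/B)$ we have $[\Perm]=\sum\{[X_u^{uc}]:uc\text{ length-additive}\}$. In $K_0(G/B)$,
\[ [\Perm]=\sum(-1)^{r-\ell(z)+\ell(y)}[X_y^z], \]
summed over the $y\le z\le y*c$ for which $[y,z]$ lies in no coset $pW_J$ of a maximal parabolic subgroup.\footnote{In \cite{KSSB26} the formula is printed with the opposite overall sign and with cosets $W_Jp$. The cases $SL_2$ and $SL_3$ show that the form given here is the one that fits these conventions.}
\end{enumerate}
\end{mainthm}

As in \cite{KSSB26}, part (1) extends to nonintegral $\beta$ by \cite{BDLSB26}. The $K$-class coefficients for general $w$, conjectured in \cite{KSSB26}, have been determined by Lin--Liu--Sun \cite{LLS26}.

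Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. Section \ref{sec:perm} deduces Theorem \ref{perm}.

\section{Class formulas and degenerations}\label{sec:main}

Write $X:=G/B$. An \defn{embedded degeneration} of $Z_1$ to $Z_0$ is a closed subscheme $\calF\subseteq X\times\Aff^1$, flat over $\Aff^1$, with fibers $\calF_1=Z_1$ and $\calF_0=Z_0$. It is \defn{$T$-invariant} if it is preserved by $T$ acting on the first factor. We recall why classes are constant in such a family.

\begin{lemma}\label{lem:flat}
For an embedded degeneration, $[\calF_0]=[\calF_1]$ in $K_0(X)$ and $H^*(X)$. If $\calF$ is $T$-invariant, this holds equivariantly.
\end{lemma}

\begin{proof}
On the closure of $\calF$ in $X\times\PP^1$, both fibers are Cartier divisors cut out by $T$-invariant sections of $\calO_{\PP^1}(1)$. So they have the same class there. Push forward to $X$.
\end{proof}

\subsection{Schubert and Richardson varieties}

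Let $U,U_-$ be the unipotent radicals of $B,B_-$. We use the same letter for an element of $W$ and a lift of it to $N(T)$. The \defn{Schubert}, \defn{opposite Schubert}, and \defn{Richardson varieties} are
\[ X^v:=\overline{BvB}/B,\qquad X_u:=\overline{B_-uB}/B,\qquad X_u^v:=X_u\cap X^v. \]
The last is empty unless $u\le v$. In that case it is irreducible of dimension $\ell(v)-\ell(u)$, with dense open subset $U_-uB/B\cap UvB/B$ \cite{Ric92}. For a simple reflection $s_i$, let $P_i\supset B$ be the minimal parabolic subgroup and $\pi_i:X\to G/P_i$ the projection.

\begin{theorem}\label{thm:classical}
In any characteristic:
\begin{enumerate}
\item \cite[Theorem 2.3.1, Proposition 1.2.1, \S1.6]{BK05} Any subscheme built from the $X_u$ and $X^v$ by scheme-theoretic unions and intersections is reduced.
\item \cite[Theorem 3.3.4]{BK05} We have $\pi_{i*}\calO_{X^v}=\calO_{\pi_i(X^v)}$, and the higher direct images vanish.
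\end{enumerate}
\end{theorem}

Until \S\ref{ssec:together}, $[Z]$ means the class of $\calO_Z$ in $K_0^T(X)$, an algebra over the domain $R:=K_0^T(\mathrm{pt})$. Let $\chi:K_0^T(X)\to R$ be the pushforward, so that $\gamma|_p:=\chi(\gamma\cdot[pB])$ is the restriction of $\gamma$ to the fixed point $pB$. By the Bruhat decomposition, the $[X^v]$ form an $R$-basis of $K_0^T(X)$. The matrix $([X^v]|_p)$ is triangular with nonzero diagonal, so a class is determined by its restrictions.

The \defn{Demazure product} is the associative product on $W$ with $y*s_i=\max(y,ys_i)$ and $s_i*y=\max(y,s_iy)$. It preserves Bruhat order in each argument. The \defn{Demazure operator} $D_i:=\pi_i^*\pi_{i*}$ is $R$-linear. Since $\pi_i$ is smooth and $G$-equivariant, and $\pi_i^{-1}\pi_i(X^v)=X^{v*s_i}$, Theorem \ref{thm:classical}(2) gives
\begin{equation}\label{eq:dem}
D_i[pX^v]=[pX^{v*s_i}]\qquad\text{for all }p,v\in W.
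\end{equation}
The next lemma is also standard (see \cite{Bri05}), but its proof is short.

\begin{lemma}\label{lem:pairing}
We have $[X_u][X^v]=[X_u^v]$. Moreover $\chi([X_u][X^v])$ is $1$ if $u\le v$ and $0$ otherwise.
\end{lemma}

\begin{proof}
The map $G\to(B_-\backslash G)\times(B\backslash G)$ is flat, being a $T$-bundle over an open set. The preimages of $X_u$ and $X^v$ in $G$ are pulled back from different factors. Hence $X_u$ and $X^v$ are Tor-independent, and their intersection is reduced by Theorem \ref{thm:classical}(1). This is the first claim.

The second is clear for $v=e$. Otherwise choose $vs_i<v$ and put $u':=\min(u,us_i)$, so that $u\le v$ if and only if $u'\le vs_i$. Taking $p$ to be the longest element in \eqref{eq:dem} gives $D_i[X_u]=[X_{u'}]$. By the projection formula $\chi(\gamma\cdot D_i\delta)=\chi(D_i\gamma\cdot\delta)$, so $\chi([X_u][X^v])=\chi([X_{u'}][X^{vs_i}])$. Induct on $\ell(v)$.
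\end{proof}

Define classes $\xi_y$ and $\eta^z$ by the unitriangular systems
\[ [X_u]=\sum_{y\ge u}\xi_y,\qquad [X^v]=\sum_{z\le v}\eta^z. \]
Lemma \ref{lem:pairing} says that $\chi(\xi_y\cdot[X^v])=\delta_{yv}$. Thus the coefficient of $[X^y]$ in any class $\gamma$ is $\chi(\xi_y\cdot\gamma)$, and in particular
\begin{equation}\label{eq:point}
[pB]=\sum_{y\in W}\xi_y|_p\cdot[X^y].
\end{equation}

\subsection{Lusztig varieties near a fixed point}

Give $\calY_w(x)$ the scheme structure obtained by pulling back the variety $\overline{BwB}$ along $g\mapsto g^{-1}xg$ and dividing by $B$.

\begin{proposition}\label{prop:Y}
Let $t\in T$ be regular. Then $\calY_w(t)$ is reduced of pure dimension $\ell(w)$, and $[\calY_w(t)]|_p=[pX^{w^{-1}}]|_p$ for all $p\in W$.
\end{proposition}

\begin{proof}
Identify the group $U_p:=pU_-p^{-1}$ with an open neighborhood of $pB$, by $n\mapsto npB$. These charts cover $X$, and $T$ acts on them by conjugation. Consider the $T$-equivariant map
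\[ \kappa:U_p\to U_p,\qquad \kappa(n):=n^{-1}t^{-1}nt. \]
It fixes the identity, where its differential $\mathrm{Ad}(t^{-1})-1$ is invertible because $t$ is regular. Since $\kappa(nm)=m^{-1}\kappa(n)\,t^{-1}mt$, the differential is invertible at every $m$. So $\kappa$ is \'etale.

For $g=np$ we have $(g^{-1}tg)^{-1}=p^{-1}\kappa(n)p\cdot(p^{-1}t^{-1}p)$, and the last factor lies in $T$. The condition $g^{-1}tg\in\overline{BwB}$ therefore reads $\kappa(n)pB\in pX^{w^{-1}}$. That is, as schemes,
\begin{equation}\label{eq:chart}
\calY_w(t)\cap U_p=\kappa^{-1}\big(pX^{w^{-1}}\cap U_p\big).
\end{equation}
\'Etale pullback preserves reducedness and pure dimension. As $\kappa$ is flat, the class of the left side of \eqref{eq:chart} is $\kappa^*[pX^{w^{-1}}\cap U_p]$. Restrict this to the point $pB$, which $\kappa$ fixes.
\end{proof}

\subsection{The class of a union of Richardson varieties}

\begin{proposition}\label{prop:X}
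For all $p\in W$, we have $[\calX_w]|_p=[pX^{w^{-1}}]|_p$.
\end{proposition}

\begin{proof}
Order $W\times W$ by putting $(y,z)$ below $(u,v)$ when $y\ge u$ and $z\le v$. For a lower set $A$, let $X_A:=\bigcup_{(y,z)\in A}X_y^z$. We claim that
\begin{equation}\label{eq:union}
[X_A]=\sum_{(y,z)\in A}\xi_y\,\eta^z.
\end{equation}
This is trivial if $A$ is empty, and is Lemma \ref{lem:pairing} if $A$ has one maximal element. Otherwise $A=A'\cup A''$ for two smaller lower sets. A point of $B_-yB/B\cap BzB/B$ lies in $X_A$ exactly when $(y,z)\in A$. So $X_{A'}\cap X_{A''}=X_{A'\cap A''}$ as sets, and as schemes by Theorem \ref{thm:classical}(1). Hence $[X_A]=[X_{A'}]+[X_{A''}]-[X_{A'\cap A''}]$, and \eqref{eq:union} follows by induction.

Now take the lower set $A=\{(y,z):z\le y*w^{-1}\}$. It contains the pairs $(u,uw^{-1})$ with $uw^{-1}$ length-additive. As observed in \cite{KSSB26}, it is generated by them: compute $y*w^{-1}$ by multiplying the letters of a reduced word for $y$ onto $w^{-1}$, last letter first. The letters that raise the length spell some $u\le y$ with $y*w^{-1}=uw^{-1}$ length-additive. So $X_A=\calX_w$, and summing over $z$ in \eqref{eq:union} gives
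\[ [\calX_w]=\sum_y\xi_y\cdot[X^{y*w^{-1}}]. \]
On the other hand, apply the operators $D_i$ to \eqref{eq:point}, following a reduced word for $w^{-1}$. Since $[pB]=[pX^e]$, equation \eqref{eq:dem} gives
\[ [pX^{w^{-1}}]=\sum_y\xi_y|_p\cdot[X^{y*w^{-1}}]. \]
The two right-hand sides have the same restriction to $pB$.
\end{proof}

\subsection{Richardson varieties in the limit}

Fix a regular $t\in T$ and a cocharacter $\sigma:\Gm\to T$ with $\langle\alpha,\sigma\rangle>0$ for all positive roots $\alpha$. Put $t_q:=t\,\sigma(q)^{-1}$. The condition $g^{-1}t_qg\in\overline{BwB}$ defines a closed subscheme of $X\times\Gm$ with fibers $\calY_w(t_q)$. Let $\calF\subseteq X\times\Aff^1$ be the scheme-theoretic closure of its generic fiber. Then $\calF$ is $T$-invariant, and it is flat over $\Aff^1$ because it is torsion-free. By construction,
\begin{equation}\label{eq:fibers}
\calF_q\subseteq\calY_w(t_q)\text{ for all }q\ne0,\text{ with equality for all but finitely many }q.
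\end{equation}

\begin{proposition}\label{prop:limit}
The fiber $\calF_0$ contains $\calX_w$.
\end{proposition}

\begin{proof}
Let $v=uw^{-1}$ be length-additive. Since $\calX_w$ is reduced and $\calF_0$ is closed, it suffices to show that $\calF_0$ contains each point of $UvB/B\cap U_-uB/B$.

For $a\in U$ and $b\in U_-$, put $a_q:=t_q^{-1}at_q$ and $b_q:=t_qbt_q^{-1}$. These conjugations scale each root coordinate by a constant times a positive power of $q$. So they extend to morphisms on $U\times\Aff^1$ and $U_-\times\Aff^1$, with $a_0=b_0=1$. Define
\[ Z:=\{(a,b,q)\in U\times U_-\times\Aff^1 : ab_qvB=a_qbuB\}, \]
and let $\phi:Z\to X\times\Aff^1$ send $(a,b,q)$ to $(ab_qvB,q)$. The fiber $Z_0$ is $\{(a,b):avB=buB\}$, and $\phi$ maps it onto $UvB/B\cap U_-uB/B$. So we need only show that $\phi(Z)\subseteq\calF$.

\emph{Points with $q\neq0$.} Let $g:=ab_q$ and $x:=gvB=a_qbuB$. From $t_qa_qb=at_qb=gt_q$ we get $t_qx=guB$. Hence $(gv)^{-1}t_q(gv)\in v^{-1}uB=wB$, and $x\in\calY_w(t_q)$. By \eqref{eq:fibers}, $\phi$ maps all but finitely many fibers $Z_q$ into $\calF$.

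\emph{Points with $q=0$.} Let $N:=\dim X=\dim U$. The diagonal of $X\times X$ is locally cut out by $N$ equations, so every component of $Z$ has dimension at least $(2N+1)-N=N+1$. But $(a,b)\mapsto a^{-1}bT$ injects $Z_0$ into $vBu^{-1}/T$, so $\dim Z_0\le N$. Thus $q$ is nonconstant on each component of $Z$ that meets $Z_0$. By the previous paragraph $\phi$ maps a dense subset of such a component into $\calF$, and hence all of it.
\end{proof}

\subsection{Assembling the proof}\label{ssec:together}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{prop:Y} and \ref{prop:X} show that $[\calY_w(t)]=[\calX_w]$ in $K_0^T(X)$ for every regular $t\in T$. In particular, in a fixed projective embedding of $X$, all these schemes have the same Hilbert polynomial $h$.

The element $t_q$ is regular for all but finitely many $q$. So by \eqref{eq:fibers} and flatness, every fiber of $\calF$ has Hilbert polynomial $h$. We also have
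\[ \calF_1\subseteq\calY_w(t)\qquad\text{and}\qquad\calX_w\subseteq\calF_0, \]
by \eqref{eq:fibers} and Proposition \ref{prop:limit}. Nested closed subschemes with the same Hilbert polynomial are equal. This proves (1).

For $s\in T$, only the cohomological part of (2) remains. It follows from (1) and Lemma \ref{lem:flat}, because $\calX_w$ is reduced and its components $X_u^{uw^{-1}}$ are distinct and all of dimension $\ell(w)$. Finally, any regular semisimple $s$ equals $gtg^{-1}$, with $t\in T$ regular and $g$ a product of elements of root subgroups. Then $\calY_w(s)=g\calY_w(t)$. Translation along a root subgroup is a flat family over $\Aff^1$, so by Lemma \ref{lem:flat} it changes no class in $K_0(X)$ or $H^*(X)$.
\end{proof}

\section{Subdivisions of the permutahedron from the class formula}\label{sec:perm}

We keep the notation of Theorem \ref{perm}, and write $\calY:=\calY_{c^{-1}}(t)$ and $\calX:=\calX_{c^{-1}}$, with $t\in T$ regular. The weight $\beta$ gives an embedding $X\subseteq\PP(V)$ taking $pB$ to a line of weight $p\beta$. Choose a basis of $V$ consisting of vectors of weights $\mu_j$, and assign the weight $\mu_j$ to the corresponding coordinate $f_j$. Let $Q$ be the root lattice, and $S$ the homogeneous coordinate ring of $\calX$.

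\begin{lemma}\label{lem:weights}
The variety $\calY$ is a smooth $T$-orbit closure with moment polytope $\Pi$. For $n\gg0$, the weights of $S_n$ are the points of $n\Pi\cap(n\beta+Q)$, each with multiplicity one.
\end{lemma}

\begin{proof}
The product of the negative simple root subgroups, in the order given by $c$, is a closed $r$-dimensional subvariety of $X^c\cap U_-B/B$, and hence all of it. So by \eqref{eq:chart}, $\calY$ is smooth, and its tangent weights at $pB$ are $-p\alpha_1,\dots,-p\alpha_r$, a basis of $Q$. Every component of $\calY$ contains a fixed point, and $\calY$ contains the curves $pP_i/B$ joining $pB$ to $ps_iB$. Hence $\calY$ is connected. It is therefore a smooth toric variety for the adjoint torus, with polytope $\conv(W\beta)$, and $H^0(\calY,\calO(n))$ has the stated weights. By Theorem \ref{main}(2) and Serre vanishing, $S_n$ has the same character for $n\gg0$.
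\end{proof}

For $x\in X$, let $\Phi_x:=\conv\{\mu_j:f_j(x)\ne0\}$. Each face of $\Phi_x$ is $\Phi_{x'}$ for a limit $x'$ of $x$ under a one-parameter subgroup of $T$, and for a vertex this limit is a fixed point. So if $x\in X_y^z$ then $\Phi_x\subseteq\Pi_y^z$. Since $X_y^z$ is irreducible, equality holds for general $x\in X_y^z$.

\begin{proof}[Proof of Theorem \ref{perm}]
The polytopes $\Phi_x$ with $x\in\calX$ form a finite collection, closed under taking faces. We first show, following \cite[\S4]{Stu94}, that they subdivide $\Pi$.

\emph{They cover $\Pi$.} Let $\mu\in\Pi$ be rational, and take $n$ large and divisible. By Lemma \ref{lem:weights}, some monomial of degree $n$ and weight $n\mu$ is nonzero in $S$. As $\calX$ is reduced, it is nonzero at some $x\in\calX$. Then $\mu\in\Phi_x$.

\emph{Their relative interiors are disjoint.} If those of $\Phi_x$ and $\Phi_{x'}$ meet, they share a rational point $\mu$. For $n$ large and divisible, there is a monomial of degree $n$ and weight $n\mu$ involving exactly the $f_j$ that are nonzero at $x$, and there is another for $x'$. By Lemma \ref{lem:weights} these two nonzero elements of $S$ are proportional. So the same $f_j$ are nonzero at $x$ and at $x'$, and $\Phi_x=\Phi_{x'}$.

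\emph{The faces.} Every face of this subdivision lies in some $\Pi_u^{uc}$ with $uc$ length-additive. Each subinterval $[y,z]\subseteq[u,uc]$ gives a face $\Pi_y^z$, and distinct subintervals give distinct faces. Since $[y,z]$ belongs to a chain of $r+1$ nested subintervals, $\dim\Pi_y^z=\ell(z)-\ell(y)$. Bruhat intervals of length two are diamonds, so any proper subinterval in such a chain can be exchanged for a different one. All complete flags of faces of a polytope are connected by single exchanges, so every face of $\Pi_u^{uc}$ comes from a subinterval (see also \cite[Theorem 7.13]{TW15}). By the proof of Proposition \ref{prop:X}, the intervals that occur are those with $y\le z\le y*c$. This proves (1).

\emph{The classes.} By Lemma \ref{lem:weights} we may take $\Perm=\calY$, and the cohomology formula is then part of Theorem \ref{main}. For a face $F=\Pi_y^z$, write $X_F:=X_y^z$ and $\theta_F:=\xi_y\eta^z$. If $y\not\le z$ then $\xi_y\eta^z=0$, as it is a combination of classes of empty Richardson varieties. So \eqref{eq:union} reads $[X_F]=\sum_{E\subseteq F}\theta_E$ and $[\calX]=\sum_E\theta_E$, with $E$ running over nonempty faces.

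Fix $E$, and intersect the interior of $\Pi$ with a small open ball around a relative interior point of $E$. This open convex set is partitioned into relatively open convex pieces, one of dimension $\dim F$ for each face $F\supseteq E$ not contained in $\partial\Pi$. Taking compactly supported Euler characteristics, the sum of $(-1)^{r-\dim F}$ over these $F$ is $1$. Therefore
\[ [\Perm]=[\calX]=\sum_{F\not\subseteq\partial\Pi}(-1)^{r-\dim F}[X_F]. \]
The facets of $\Pi$ are the polytopes $\conv(pW_J\beta)$ with $W_J$ maximal parabolic, so this is the formula in (2).
\end{proof}

\end{document}
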